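\documentclass[12pt]{iopart}
\usepackage{amssymb}
\def\be{\begin{eqnarray}}
\def\ee{\end{eqnarray}}
\def\eps{\varepsilon}
\def\Pmin{P_{\rm min}}
\def\NC{\Phi_{\rm NC}}

\begin{document}

\title{SNO, JUNO and the sterile content of the solar neutrino beam}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the sterile part of the solar $^8$B flux without using the flux predicted by a solar model. We allow any number of sterile neutrinos, provided that the new mass states are well separated from $\nu_1$ and $\nu_2$. We prove that, at a fixed electron row of the mixing matrix, no choice of sterile mixing angles and phases lowers the daytime survival probability by more than $0.073\,\eps$. Here $\eps$ is the weight of $\nu_e$ outside $\nu_1$ and $\nu_2$. For $\eps=\sin^2\theta_{13}$, the final SNO data and the 207 day JUNO result then restrict the sterile fraction of the beam to less than 11\% at $2\sigma$. The limit becomes 18\% if the conversion between $\nu_1$ and $\nu_2$ inside the Sun is left arbitrary. For transitions to a single ``mixed'' state the sterile admixture is below 0.07 (0.22) at $1\sigma$ ($3\sigma$), against 0.09 (0.35) from earlier fits with free fluxes. The total $^8$B flux in this case, sterile part included, is $(5.24\pm0.15)\times10^6$ cm$^{-2}$s$^{-1}$. We also discuss which sterile sectors escape these bounds.
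\end{abstract}

\section{Introduction}

The Sudbury Neutrino Observatory (SNO) measured the $\nu_e$ flux from $^8$B decay through the charged current (CC) reaction on deuterons, and the flux of all active flavors through the neutral current (NC) reaction \cite{sno02,sno13}. Neither reaction sees sterile neutrinos. A brighter source that loses part of its output to sterile states can therefore give the same rates \cite{barger}. Choubey, Bandyopadhyay, Goswami and Roy \cite{cbgr} considered transitions to the state $\nu_{\rm active}\sin\alpha+\nu_{\rm sterile}\cos\alpha$. They closed this degeneracy with the flux of the Standard Solar Model (SSM) and found $\cos^2\alpha<0.32$ at $1\sigma$.

The SSM flux is still uncertain by about 12\% and depends on the assumed solar composition \cite{b16}. Bahcall, Gonzalez-Garcia and Pe\~na-Garay \cite{bgp02} pointed out that it can be dispensed with: a reactor experiment fixes the survival probability, and the CC rate then gives the total flux. With KamLAND this idea gave the total flux to 6\% \cite{bgp03}, and $\cos^2\alpha<0.09\,(0.35)$ at $1\sigma\,(3\sigma)$ with all solar fluxes free \cite{bp03,bgp04}. Other fits of the same model \cite{dhs02,salt,cirelli,mstv,ggm} reached about 0.25 at 99\% C.L. \cite{mstv} and about 0.3 at $3\sigma$ \cite{ggm}.

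The idea works only if the survival probability is known, and sterile neutrinos change it through their matter potential. The oscillation probabilities for general sterile sectors are available \cite{dooling,giuntili,palazzo,long}, but they contain many angles and phases. Fits treat these numerically, for one or two new states \cite{kopp,dentler,kelly} or for a non-unitary mixing matrix \cite{ellis,kozynets}. The recent solar analyses \cite{goldhagen,gmp} keep only the mixing of the new state with $\nu_e$. Ref.~\cite{gmp} also sets aside the combined three-phase SNO fit, because that fit assumes conservation of the active flux.

In this paper we replace the scan over sterile parameters by an inequality. We first extract from the three-phase SNO fit the fluxes that keep their meaning when sterile states are present. With the JUNO measurement of the solar parameters \cite{juno}, these give a bound that needs no model of the conversion between $\nu_1$ and $\nu_2$.

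We next assume standard matter effects and prove that the survival probability has a floor, just below its three flavor value, which is common to all sterile sectors of our class. To our knowledge this inequality, and the limits for an arbitrary number of sterile states that follow from it, are new. Finally we return to the model of \cite{cbgr} and tighten the limits quoted above. No numerical global fit is involved. All our numbers follow from the formulae and published inputs given below.

\section{Model independent bounds on the $^8$B flux and its sterile part}

Let $\Phi$ be the total $^8$B flux at the Earth. All fluxes are in units of $10^6$ cm$^{-2}$s$^{-1}$. The CC and NC reactions measure
\be
\Phi_e(E)=\Phi\,P_{ee}(E),\qquad \NC=\Phi\,(1-f_s),
\label{rates}
\ee
where the sterile fraction $f_s$ is the probability $P_{es}$ of conversion to any sterile state, averaged over the NC response and over day and night. The admixture of \cite{cbgr} is the sterile share of the converted neutrinos,
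\be
\cos^2\alpha=\frac{f_s}{1-\langle P_{ee}\rangle_{\rm NC}}.
\label{alpha}
\ee
Any floor $P_{ee}\geq\Pmin$ turns Eq.~(\ref{rates}) into
\be
\Phi\leq\frac{\Phi_e}{\Pmin},\qquad
f_s\leq1-\Pmin\frac{\NC}{\Phi_e}.
\label{master}
\ee
Our task is thus to find a floor that does not depend on the sterile parameters.

We take three active and $N$ sterile neutrinos, with a unitary mixing matrix $U$, and make two assumptions.
\begin{enumerate}
\item All mass states $\nu_k$ with $k\geq3$ are split from $\nu_1$ and $\nu_2$ by $|\Delta m^2|\gtrsim10^{-3}$ eV$^2$. This is well above the solar matter term $2EV\lesssim2\times10^{-4}$ eV$^2$, so these states decouple from the $\nu_1$--$\nu_2$ pair, as $\nu_3$ does in the standard case.
\item In numerical results we set $U_{ek}=0$ for $k\geq4$. The formulae do not need this, and we relax it in section \ref{escape}.
\end{enumerate}
The rest of $U$ is arbitrary. We define
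\be
\eps=\sum_{k\geq3}|U_{ek}|^2,\qquad
\tan^2\theta=\frac{|U_{e2}|^2}{|U_{e1}|^2},\qquad
S_{ij}=\sum_{s}U^*_{si}U_{sj},
\ee
with $i,j=1,2$ and the last sum running over all sterile flavors. The beam reaches the Earth as an incoherent mixture of mass states. Let $w_1$ and $w_2=1-w_1$ be the relative weights of $\nu_1$ and $\nu_2$. During the day
\be
P^d_{ee}&=&(1-\eps)^2\left(w_1\cos^2\theta+w_2\sin^2\theta\right)+\sum_{k\geq3}|U_{ek}|^4,
\label{pee}\\
P^d_{es}&=&(1-\eps)\left(w_1S_{11}+w_2S_{22}\right)+{\rm const}.
\label{pes}
\ee

Reactor experiments determine $\theta$, $\eps$ and $\Delta m^2\equiv\Delta m^2_{21}$ from the electron row alone. The Earth matter term at JUNO is only about 1\% of $\Delta m^2$, and we neglect its sterile part. We use \cite{juno,nufit}
\be
\sin^2\theta&=&0.3036\pm0.0064,\nonumber\\
\Delta m^2&=&(7.388\pm0.078)\times10^{-5}~{\rm eV}^2,\label{input}\\
\eps&=&0.0224\pm0.0006.\nonumber
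\ee

\subsection{The SNO fluxes in the presence of sterile states}

SNO \cite{sno13} fitted a normalization $\Phi_B$, a daytime probability $p(E)=c_0+c_1x+c_2x^2$ and a night--day asymmetry $A(E)=a_0+a_1x$, where $x=E/{\rm MeV}-10$. The collaboration found the fit insensitive to higher powers of $x$, and we adopt this description. The results are listed in Table \ref{tsno}.

\begin{table}[h]
\begin{center}
\begin{tabular}{lrrrrrrr}
\hline
 & value & error & $c_0$ & $c_1$ & $c_2$ & $a_0$ & $a_1$\\
\hline
$\Phi_B$ & 5.25 & 0.200 & $-0.723$ & 0.302 & $-0.168$ & 0.028 & $-0.012$\\
$c_0$ & 0.317 & 0.01836 & 1 & $-0.299$ & $-0.366$ & $-0.376$ & 0.129\\
$c_1$ & 0.0039 & 0.00799 & & 1 & $-0.206$ & 0.219 & $-0.677$\\
$c_2$ & $-0.0010$ & 0.00326 & & & 1 & 0.008 & $-0.035$\\
$a_0$ & 0.046 & 0.0338 & & & & 1 & $-0.297$\\
$a_1$ & $-0.016$ & 0.0271 & & & & & 1\\
\hline
\end{tabular}
\caption{The parameters of the three-phase SNO fit \cite{sno13} and their correlations. We have symmetrized the statistical and systematic errors and added them in quadrature.}
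\label{tsno}
\end{center}
\end{table}

In this fit the NC events scale as $\Phi_B$ and the daytime CC events as $\Phi_Bp(E)$. Both samples are therefore still described correctly if we read $\Phi_B$ as $\NC$ and $\Phi_Bp(E)$ as $\Phi P^d_{ee}(E)$. SNO noted this rescaling for a constant $P_{es}$ \cite{sno13}.

An energy dependence of $P_{es}$ affects only the small sample of electron scattering events. The fit assigns to them a $\nu_{\mu,\tau}$ flux that is wrong by $\Phi\,[P_{es}(E)-f_s]$. By Eq.~(\ref{pes}) this is at most $\Phi\,|S_{22}-S_{11}|\,|\delta w_2|$, where $\delta w_2$ is the departure of $w_2$ from its mean. For standard matter effects $|\delta w_2|\lesssim0.1$ between 6 and 14 MeV. We take $|S_{22}-S_{11}|\leq0.3$, which covers the $3\sigma$ ranges found below. The $\nu_{\mu,\tau}$ cross section is 0.16 of the $\nu_e$ one, and the scattering rate is $0.44\,\Phi$. The relative error in this rate is then at most $0.16\times0.3\times0.1/0.44\simeq1\%$. This is several times smaller than the precision with which SNO measures it, and we neglect it.

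We now average over the two energies $E=9.5$ and 12.5 MeV. The weights are positive, so a floor on $P_{ee}$ carries over to the average. The energies are chosen to keep the error small. For the daytime data the average is
\be
R^d=c_0+c_1+3.25\,c_2=0.3177\pm0.0158 .
\ee
The mean of day and night is $p/(1-A/2)$, whose average is
\be
\bar R=0.3225\pm0.0143 .
\ee
The last error follows from Table \ref{tsno} and the gradient $(1.015,0.997,3.263,0.164,0.160)$ of $\bar R$ with respect to $(c_0,c_1,c_2,a_0,a_1)$. The correlations of $R^d$ and $\bar R$ with $\Phi_B$ are $-0.803$ and $-0.893$. We multiply by $\Phi_B$ and add a further 1\% error for the deuteron cross sections. This gives
\be
\NC&=&5.25\pm0.20,\nonumber\\
\Phi^d_e&=&1.668\pm0.052\qquad(\rho=-0.05),\label{data}\\
\bar\Phi_e&=&1.693\pm0.038\qquad(\rho=-0.07),\nonumber
\ee
where $\rho$ is the correlation with $\NC$.

To set limits we use the linear form of Eq.~(\ref{master}), as in Fieller's treatment of ratios \cite{fieller}. For every model that obeys the floor, the quantity
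\be
T=(1-f_s)\,\Phi_e-\Pmin\NC
\ee
has a non-negative expectation value. With Gaussian errors its variance is
\be
\sigma_T^2=(1-f_s)^2\sigma_e^2+\Pmin^2\sigma_{\rm NC}^2+\NC^2\sigma_P^2
-2\rho\,(1-f_s)\Pmin\sigma_e\sigma_{\rm NC},
\ee
where $\sigma_P$ is the error of $\Pmin$. We exclude $f_s$ at $\kappa$ standard deviations if $T<-\kappa\sigma_T$. For a model on the floor this is the usual criterion $\Delta\chi^2=\kappa^2$, and for all others it is conservative. In the same way we exclude $\Phi$ if $\Phi_e-\Pmin\Phi<-\kappa(\sigma_e^2+\Phi^2\sigma_P^2)^{1/2}$.

\subsection{Case I$:$ Arbitrary conversion between $\nu_1$ and $\nu_2$}

Suppose that the neutrinos born in the $\nu_1$--$\nu_2$ pair stay in it, but that nothing is known about how the Sun divides them. The density profile may be wrong, and there may be decoherence or new interactions in the propagation. We ask only that detection be standard and that $w_2$ vary slowly with energy, as assumed above.

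Equation (\ref{pee}) is a weighted mean of the two electron fractions, a familiar fact in the three flavor case \cite{npz}. Hence for any $w_2$, any $S$ and either octant of $\theta$,
\be
P^d_{ee}\geq(1-\eps)^2\min(\sin^2\theta,\cos^2\theta)=0.290\pm0.0061 .
\label{floor1}
\ee
Using $\Phi_e^d$ from Eq.~(\ref{data}) we get
\be
f_s<0.18,\qquad\Phi<6.19\qquad{\rm at}~2\sigma .
\ee
For comparison, the method of \cite{cbgr} with the modern high metallicity flux $5.46\,(1\pm0.12)$ \cite{b16} gives $f_s<0.24$ at $2\sigma$. The low metallicity flux lies below $\NC$ and would give a much smaller number, which shows how strongly that method depends on the solar composition.

\section{Model dependent analysis}

The floor (\ref{floor1}) is reached only for a pure $\nu_2$ beam. With standard matter effects about 7\% of the pair is $\nu_1$ at our energies. In this section we show that sterile neutrinos cannot remove more than a small part of this component.

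\subsection{The survival probability with $N$ sterile neutrinos}

Up to a multiple of the identity, the matter potential is
\be
V\left(|\nu_e\rangle\langle\nu_e|+y\,\Pi_s\right),\qquad
V=\sqrt2\,G_Fn_e,\qquad y=\frac{n_n}{2n_e},
\ee
where $\Pi_s$ projects on the sterile flavors. The hydrogen mass fraction $X$ exceeds $1/3$ everywhere in the Sun, so $y=(1-X)/[2(1+X)]\leq1/4$.

We choose the phases of $\nu_1$ and $\nu_2$ so that the projection of $\nu_e$ on the pair is $\sqrt{1-\eps}\,|e\rangle$, with
\be
|e\rangle=\cos\theta\,|\nu_1\rangle+\sin\theta\,|\nu_2\rangle,\qquad
|x\rangle=-\sin\theta\,|\nu_1\rangle+\cos\theta\,|\nu_2\rangle .
\ee
The matrix $S$ is the restriction of $\Pi_s$ to the pair. Since $\nu_e$ is orthogonal to all sterile flavors, $0\leq\Pi_s\leq1-|\nu_e\rangle\langle\nu_e|$. In the basis $(e,x)$ this implies
\be
0\leq S\leq1,\qquad S_{ee}\leq\eps,\qquad|S_{ex}|^2\leq S_{ee}S_{xx}.
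\label{sprop}
\ee
These are the only properties of the sterile sector that we use. The vector ${\bf q}={\rm tr}(S\vec\sigma)$, formed with the Pauli matrices in this basis, satisfies
\be
|{\bf q}|\leq1,\qquad q_z=S_{ee}-S_{xx},\qquad|{\bf q}_\perp|\leq2\sqrt{S_{ee}S_{xx}} .
\label{qprop}
\ee

The traceless part of the Hamiltonian of the pair is $(\Delta m^2/4E)\,{\bf b}\cdot\vec\sigma$, where
\be
{\bf b}={\bf m}+v\,{\bf h},\qquad{\bf h}=(1-\eps)\,\hat{\bf z}+y\,{\bf q},\qquad v=\frac{2EV}{\Delta m^2},
\label{bvec}
\ee
and ${\bf m}=(\sin2\theta,0,-\cos2\theta)$ is the vacuum term. The unit vector ${\bf n}=(\cos2\theta,0,\sin2\theta)$ is orthogonal to ${\bf m}$. Projecting on it gives
\be
|{\bf b}|\geq{\bf b}\cdot{\bf n}\geq vD,\qquad D\equiv(1-\eps)\sin2\theta-y\geq0.649 .
\label{gap}
\ee
We also have $|{\bf b}|\geq1-1.25\,v$. Together these give $|{\bf b}|>1/3$ at every density, so no sterile sector can close the gap between the two levels. The local oscillation length stays below 1300 km at 12.5 MeV, while the density scale height of the solar interior is about $7\times10^4$ km. The evolution is therefore adiabatic for every $S$.

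Let $\chi$ be the angle between ${\bf b}$ and $\hat{\bf z}$ at the production point. Then $w_2=(1+\cos\chi)/2$ \cite{parke}, and Eq.~(\ref{pee}) becomes
\be
P^d_{ee}=\frac{(1-\eps)^2}{2}\left(1-\cos2\theta\cos\chi\right)+\sum_{k\geq3}|U_{ek}|^4 .
\label{pday}
\ee
We denote by $P^d_0$ and $\chi_0$ the values for $S=0$ with the same electron row. We take $\cos2\theta>0$, which is justified in section \ref{dark}. Our main statement is that, for every $N$, every $U$, every energy and every production point,
\be
-K\,\eps\;\leq\;-K\,S_{ee}\;\leq\;P^d_{ee}-P^d_0\;\leq\;K\,S_{xx},
\label{main}
\ee
with
\be
K=\frac{(1-\eps)^2\,y\cos2\theta}{2D}<0.073 .
\ee

To prove it we replace $S$ by $tS$ and let $t$ run from 0 to 1. Equation (\ref{gap}) holds all along this path, and $d{\bf b}/dt=vy\,{\bf q}$. Differentiating $\cos\chi=b_z/|{\bf b}|$ gives
\be
\frac{d\cos\chi}{dt}=\frac{vy}{|{\bf b}|}\,G,\qquad
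G=q_z\sin^2\chi-q_\parallel\sin\chi\cos\chi,
\ee
where $q_\parallel$ is the component of ${\bf q}_\perp$ along ${\bf b}_\perp$. We now insert Eq.~(\ref{qprop}) and complete the square in the two possible ways:
\be
G&\leq&(S_{ee}-S_{xx})\sin^2\chi+2\sqrt{S_{ee}S_{xx}}\,\sin\chi\,|\cos\chi|\nonumber\\
&=&S_{ee}-\left(|\cos\chi|\sqrt{S_{ee}}-\sin\chi\sqrt{S_{xx}}\right)^2\leq S_{ee},\\[2mm]
G&\geq&(S_{ee}-S_{xx})\sin^2\chi-2\sqrt{S_{ee}S_{xx}}\,\sin\chi\,|\cos\chi|\nonumber\\
&=&-S_{xx}+\left(\sin\chi\sqrt{S_{ee}}-|\cos\chi|\sqrt{S_{xx}}\right)^2\geq-S_{xx}.
\ee
By Eq.~(\ref{gap}) the factor $vy/|{\bf b}|$ is at most $y/D$. Integration over $t$ then yields
\be
-\frac{y}{D}\,S_{xx}\leq\cos\chi-\cos\chi_0\leq\frac{y}{D}\,S_{ee}.
\label{cosb}
\ee
Substituting in Eq.~(\ref{pday}) and using $S_{ee}\leq\eps$ proves Eq.~(\ref{main}). Since the inequality holds point by point, it survives the average over the production region.

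The two sides of Eq.~(\ref{main}) are very unequal. A sterile part in $|x\rangle$ may be large, but by itself it weakens the matter effect and raises $P_{ee}$. To lower $P_{ee}$ one needs a sterile part in $|e\rangle$, and unitarity leaves only $\eps$ for that. The largest possible reduction is thus no more than $K\eps=0.0016$, half a percent of $P_{ee}$.

\subsection{Earth regeneration and the value of the floor}

In the Earth $y_\oplus\simeq0.5$ and $v_\oplus\simeq0.03$, so we work to first order in $v_\oplus$. The incoming mixture has the polarization vector ${\bf m}\cos\chi$. After averaging over the oscillation phase along the chord, this vector points along the value of ${\bf b}$ near the detector. Its length changes only at second order. Since $\hat{\bf z}=-{\bf m}\cos2\theta+{\bf n}\sin2\theta$, its $z$ component at night is $(-\cos2\theta+v_\oplus\sin2\theta\,{\bf h}_\oplus\cdot{\bf n})\cos\chi$. The mean of day and night is therefore
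\be
\bar P=P^d_{ee}+\frac{(1-\eps)^2}{4}\,v_\oplus\sin2\theta\cos\chi
\left[(1-\eps)\sin2\theta+y_\oplus\,{\bf q}\cdot{\bf n}\right].
\label{pbar}
\ee
For ${\bf q}=0$ this is the known regeneration term \cite{dhls}.

We first evaluate $\bar P_0$, the value for $S=0$. The mean potential in the $^8$B production region is $6.81\times10^{-12}$ eV, with a relative variance of 0.010 \cite{dhls}. This and the range of $y$ are the only solar inputs. For the Earth we take an electron density of $1.5\pm0.3$ mol/cm$^3$, which spans the crust and the upper mantle.

Table \ref{tp0} gives the calculation, including two small corrections. The spread of the production potential adds $0.005\,V^2\partial^2P^d_0/\partial V^2$. The matter effect on $\nu_3$ raises $\eps$ at production by $4EV\eps/\Delta m^2_{31}$. We take the normal ordering, for which this lowers $P_{ee}$ and so weakens our limits.

\begin{table}[h]
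\begin{center}
\begin{tabular}{lrr}
\hline
 & 9.5 MeV & 12.5 MeV\\
\hline
$v(1-\eps)$ & 1.712 & 2.253\\
$\cos\chi_0$ & 0.8204 & 0.8964\\
\hline
$P_0^d$ from Eq.~(\ref{pday}) & 0.3244 & 0.3101\\
Earth term of Eq.~(\ref{pbar}) & 0.0048 & 0.0069\\
Spread of $V$ & 0.0009 & 0.0006\\
Matter effect on $\nu_3$ & $-0.0007$ & $-0.0009$\\
\hline
\end{tabular}
\caption{Contributions to the day--night mean of the survival probability for $S=0$.}
\label{tp0}
\end{center}
\end{table}

The average over the two energies is
\be
\bar P_0=0.3230\pm0.0057 .
\label{p0}
\ee
The error is dominated by $\sin^2\theta$ (0.0052). It also contains 0.0016 for a 3\% error in the solar potential, 0.0012 for the Earth density, 0.0005 for $\Delta m^2$ and 0.0004 for $\eps$. The corrections to decoupling that depend on $S$ shift $\cos\chi$ by terms of order $\sqrt\eps\,y\,(2EV/\Delta m^2_{31})\simeq0.003$. We have allowed a further 0.001 for them.

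\subsection{Case II$:$ Any number of sterile neutrinos}

By Eq.~(\ref{cosb}) the production average of $\cos\chi$ is positive for every $S$. Equation (\ref{pbar}) is then smallest for ${\bf q}\cdot{\bf n}=-1$, and it decreases as $\cos\chi$ grows. We take the worst case in the Sun and in the Earth at the same time. The Sun removes at most $K\eps=0.0016$. The Earth term, 0.0058 for $S=0$, loses at most the fraction $y_\oplus/[(1-\eps)\sin2\theta]\simeq0.56$ of itself, or 0.0033. Thus
\be
\bar P\geq\Pmin=0.3181\pm0.0057 .
\label{floor2}
\ee
With $\bar\Phi_e$ from Eq.~(\ref{data}) we obtain
\be
f_s<0.11,\qquad4.85<\Phi<5.63\qquad{\rm at}~2\sigma ,
\label{res2}
\ee
where the lower limit is just $\Phi\geq\NC$. These limits hold whatever the number of sterile neutrinos, their mixing with $\nu_\mu$ and $\nu_\tau$, and the CP phases.

\subsection{Case III$:$ Transition to a single mixed state}

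In the model of \cite{cbgr} only the partner of $\nu_e$ has a sterile part, so that $S=S_{xx}|x\rangle\langle x|$. The factor $1-\eps$ in ${\bf h}$ is then simply replaced by $1-\eps-yS_{xx}$. From Table \ref{tp0} and Eq.~(\ref{pday}), the average of $\partial P_0^d/\partial\ln v$ is $-0.053$. Adding the change in the Earth term gives
\be
\bar P-\bar P_0\simeq(0.054\,y-0.003)\,S_{xx}.
\label{slope}
\ee
In the production region $0.1<y\leq0.25$, so this is positive and at most $0.011\,S_{xx}$. We may therefore use $\Pmin=\bar P_0$. The best fit is $f_s=0.00\pm0.05$, and the upper limits are given in Table \ref{tres}.

To convert them to $\cos^2\alpha$ we need $\langle P_{ee}\rangle_{\rm NC}$. The NC response is centered near 9 MeV, where $\bar P\simeq0.33$, and $\bar P$ falls only from 0.37 to 0.31 between 6 and 14 MeV. We use the cautious value 0.35. A change of 0.01 in it would move the limits by 1.5\% of themselves. Equation (\ref{alpha}) gives
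\be
\cos^2\alpha<0.07\;(0.14,\;0.22)\qquad{\rm at}~1\sigma\;(2\sigma,\;3\sigma),
\label{res3}
\ee
and 0.19 at 99\% C.L. The total flux, active plus sterile, is
\be
\Phi=\bar\Phi_e/\bar P_0=5.24\pm0.15 .
\label{flux}
\ee
By Eq.~(\ref{slope}) this value drops by less than 1\% even at the $3\sigma$ limit on the admixture.

\begin{table}[h]
\begin{center}
\begin{tabular}{llccc}
\hline
Quantity & Analysis & $1\sigma$ & $2\sigma$ & $3\sigma$\\
\hline
$f_s$ & Case I & 0.136 & 0.184 & 0.229\\
 & Case II & 0.061 & 0.108 & 0.154\\
 & Case III & 0.047 & 0.094 & 0.140\\
\hline
$\Phi$ & Case I & 5.97 & 6.19 & 6.43\\
 & Case II & 5.48 & 5.63 & 5.80\\
 & Case III & 5.39 & 5.55 & 5.71\\
\hline
$\cos^2\alpha$ & SSM flux \cite{cbgr} & 0.32 & & \\
 & Solar + KamLAND \cite{salt} & & & 0.44\\
 & Solar + KamLAND \cite{bgp04} & 0.09 & & 0.35\\
 & Case III & 0.072 & 0.144 & 0.216\\
\hline
\end{tabular}
\caption{Upper limits on the sterile fraction of the beam, the total $^8$B flux and the sterile admixture.}
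\label{tres}
\end{center}
\end{table}

Comparing with earlier work we note that:
\begin{itemize}
\item The $3\sigma$ limit on $\cos^2\alpha$ is lower by a factor of 1.4 to 1.6 than those of \cite{bgp04,ggm}. This gain comes from the final SNO data and from JUNO.
\item Going from one mixed state to an arbitrary sterile sector costs only 0.014 in $f_s$. This is the consequence of Eq.~(\ref{main}).
\item The error of 2.8\% on the total flux is half that of \cite{bgp03}. The global three flavor fit gives $5.20\pm0.10$ \cite{gmps}, which is more precise but assumes $f_s=0$. Our result shows that this value is stable when the assumption is dropped.
\item If the new states are at the eV scale or above, accelerator and atmospheric data restrict their mixing with $\nu_\mu$ and $\nu_\tau$ to a few percent \cite{dentler,icecube,deepcore}. In that range they constrain $S$ more tightly than we do. Our limits use none of these data and have the same value for all splittings above about $10^{-3}$ eV$^2$.
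\end{itemize}

\section{Any escape through the dark side?}
\label{dark}

JUNO does not fix the octant of $\theta$, so we must check that sterile neutrinos do not revive the mirror solution $\sin^2\theta\simeq0.70$. For $\cos2\theta\leq0$, Eq.~(\ref{bvec}) gives $b_z\geq v(1-\eps-y)>0$, and hence $\cos\chi>0$. The Earth term in Eq.~(\ref{pbar}) is positive as well. It follows that $\bar P\geq(1-\eps)^2/2=0.478$ for every $S$, and therefore that $\bar\Phi_e\geq0.478\,\NC$. The data give
\be
\bar\Phi_e-0.478\,\NC=-0.82\pm0.105 .
\ee
The mirror solution is excluded at more than $7\sigma$ for any $N$ and any $^8$B flux. The same argument applies to maximal mixing.

\section{Any escape through the new states?}
\label{escape}

We first let $\nu_e$ mix with the new states, with $\eps_s=\sum_{k\geq4}|U_{ek}|^2$. Equation (\ref{main}) is unchanged, with $\eps=|U_{e3}|^2+\eps_s$. To first order the prefactor $(1-\eps)^2$ lowers the floor (\ref{floor2}) by a fraction $2.05\,\eps_s$. The term $K\eps$ lowers it by $0.23\,\eps_s$ and the Earth term by a further $0.02\,\eps_s$, while the change in $\chi_0$ raises it. Thus
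\be
\Pmin\to(1-2.3\,\eps_s)\,\Pmin .
\ee
For $\eps_s=0.02$ the $2\sigma$ limits of Case II become $f_s<0.15$ and $\Phi<5.91$. The value of $\eps_s$ should be taken from laboratory experiments. The solar limits on it \cite{goldhagen,gmp} assume no mixing of the new state with $\nu_\mu$ and $\nu_\tau$, and the two kinds of mixing move the CC to NC ratio in opposite directions.

The assumption on the masses, in contrast, cannot be dropped. Give each of the three known states a nearly degenerate sterile partner, as for pseudo-Dirac neutrinos \cite{pd}, with a common mixing angle $\varphi$ and a splitting of about $2\times10^{-9}$ eV$^2$. At 10 MeV the new oscillation length is about 18 solar radii, or one twelfth of the distance to the Earth. It leaves JUNO and the conversion inside the Sun essentially untouched. On the way to the Earth it multiplies all active $^8$B fluxes by $1-\frac12\sin^22\varphi$. Up to half of the beam can then be sterile with no change in $\Phi_e/\NC$, and only outside information on the solar fluxes can reveal it. Sterile states with splittings comparable to $\Delta m^2_{21}$ can cross the active levels in the Sun \cite{dhs04}. They too lie outside our analysis, and have recently been studied with JUNO data in \cite{light1,light2}.

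\section{Conclusions}

We have shown that sterile neutrinos with well separated masses can lower the daytime survival probability of solar neutrinos by at most $0.073\,\eps$, whatever their number, mixing angles and phases. This floor lets the JUNO measurement of $\theta_{12}$ take over the role that the SSM flux played in the first bounds on the sterile component. If $\nu_e$ does not mix with the new states, the final SNO data limit the sterile fraction of the $^8$B beam to 11\% at $2\sigma$, and the total flux to $5.63\times10^6$ cm$^{-2}$s$^{-1}$. The fraction stays below 18\% even when the conversion between $\nu_1$ and $\nu_2$ in the Sun is left free.

For transitions to a single mixed state, the admixture of 32\% that the first NC data allowed at $1\sigma$ is reduced to 7\%, and anything above 22\% is excluded at $3\sigma$. The total flux is then $(5.24\pm0.15)\times10^6$ cm$^{-2}$s$^{-1}$. The error on the sterile fraction is now dominated by the SNO NC rate. Perfect knowledge of $\theta_{12}$ would reduce it by only about 6\%, so real progress will need a better measurement of the active $^8$B flux.

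\end{document}
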